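\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\def\C{\mathbb C}
\def\Hp{\mathbb H}
\def\O{\Omega}
\def\e{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[Optimal quantitative visibility]{Optimal quantitative visibility and Gehring--Hayman exponents for Kobayashi geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolov and \"Okten bounded the Euclidean length of a $\lambda$-geodesic in a strongly Goldilocks domain by a function of its maximal distance to the boundary. We find the optimal function and extend the bound to all Goldilocks domains. The logarithmic factor which occurs for $m$-convex domains turns out to be necessary, even for true geodesics. We then show that the best exponent in the Gehring--Hayman inequality on $m$-convexifiable domains with $\mathcal C^{1,\alpha}$ boundary is $\max\{1/m,\alpha/(m-1)\}$. In particular, the linear inequality holds on every strongly pseudoconvex domain with $\mathcal C^2$ boundary. It fails on an explicit convex domain of finite type.
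\end{abstract}

\maketitle

\section{Introduction}

Kobayashi geodesics tend to move away from the boundary. Bharali and Zimmer \cite{BZ} expressed this as a visibility property and proved it for Goldilocks domains. On such a domain the Kobayashi distance grows at most logarithmically, and
\begin{equation}\label{lb}
\kappa_\O(z;v)\ge\frac{\|v\|}{\omega(\delta_\O(z))},\qquad\text{where}\quad \Phi(r):=\int_0^r\frac{\omega(t)}{t}\,dt<\infty .
\end{equation}
Nikolov and \"Okten \cite[Theorem 9]{NO} gave a quantitative form of visibility on the smaller class of strongly Goldilocks domains. If a $\lambda$-geodesic $\gamma$ stays within distance $D_\gamma$ of the boundary, then its Euclidean length satisfies
\begin{equation}\label{NO}
l_e(\gamma)\lesssim g(D_\gamma),\qquad g(r):=\int_0^r\frac{\omega(t)}{t}\log\frac{\omega(t)}{t}\,dt.
\end{equation}
On an $m$-convex domain this reads $l_e(\gamma)\lesssim D_\gamma^{1/m}\log(1/D_\gamma)$. The logarithm has since been removed for several classes of Gromov hyperbolic domains \cite{LiPW,GW}, which suggests that $\Phi$ could always replace $g$.

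We first show that it cannot, and we identify the correct function. By Theorem \ref{vis}, on every Goldilocks domain and for small $D_\gamma$,
$$l_e(\gamma)\lesssim \omega(D_\gamma)\log(1/D_\gamma)+\Phi(D_\gamma).$$
By Theorem \ref{vissharp}, both terms are needed whenever $\omega(r)/\sqrt r$ is nonincreasing. The first one is needed even for true geodesics of $m$-convex domains with $\mathcal C^{1,1}$ boundary, $m>2$.

The main application of \eqref{NO} in \cite{NO} is an inequality of Gehring--Hayman type \cite{GH}. Here one looks for the largest $\theta$ such that $l_e(\gamma)\lesssim\|x-y\|^\theta$ for all Kobayashi geodesics $\gamma$ with endpoints $x,y$. Following \cite{LWZ,NO}, Liu, Pu and Wang \cite[Theorem 1.7]{LiuPW} obtained $\theta=1/m$ on $m$-convex domains with Dini-smooth boundary. For quasi-geodesics this exponent cannot be improved \cite[Theorem 1.5]{GW}. For geodesics, Kosi\'nski, Nikolov and Thomas \cite{KNT} obtained $\theta=1$ on strongly pseudoconvex domains with $\mathcal C^{2,\alpha}$ boundary. They asked whether less regularity is enough, and whether finite type is enough.

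Theorems \ref{gh} and \ref{ghsharp} show that the best exponent for $m$-convexifiable domains with $\mathcal C^{1,\alpha}$ boundary is
$$\theta=\max\left\{\frac1m,\frac{\alpha}{m-1}\right\}.$$
The case $m=2$, $\alpha=1$ answers the first question in the affirmative. The second has a negative answer, as the convex domain
$$\{z\in\C^3:|z_1|^2+|z_2|^4+13|z_3|^2+|z_3-z_2\bar z_3|^2<1\}$$
shows. For $\mathcal C^\infty$ boundaries we do not find the exact exponent, but we place it between $2/m$ and $2/(m-1)$.

\section{Preliminaries}

\subsection{Notation} $\:$

(i) We write $\Delta$ for the unit disc and $\Hp=\{\re\zeta>0\}$. All other domains are bounded and lie in $\C^n$, $n\ge2$. We put $\delta_\O(z)=\operatorname{dist}(z,\partial\O)$ and $\delta_\O(z;v)=\sup\{t:z+t\Delta v\subset\O\}$.

(ii) For a curve $\gamma$ in $\O$, $l_e(\gamma)$ is its Euclidean length and $D_\gamma=\max\delta_\O\circ\gamma$.

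(iii) We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points and curves involved, and $a\sim b$ if $a\lesssim b\lesssim a$.

(iv) Let $m\ge2$. A convex domain $G$ is \emph{$m$-convex} if $\delta_G(z;v)\lesssim\delta_G(z)^{1/m}$ for $\|v\|=1$. A domain $\O$ is \emph{$m$-convexifiable} if each boundary point has a bounded neighbourhood $U$ and an injective holomorphic map $F$, defined near $\overline U$, such that $F(\O\cap U)$ is $m$-convex. Smooth convex domains of type $m$ are $m$-convex \cite{Z}. Strongly pseudoconvex domains with $\mathcal C^2$ boundary are $2$-convexifiable, by Narasimhan's lemma.

\subsection{The Kobayashi distance}
The Kobayashi--Royden metric $\kappa_\O$ and its integrated form $k_\O$ are normalized so that
\begin{equation}\label{sinh}
\kappa_\Hp(\zeta;v)=\frac{|v|}{2\re\zeta},\qquad \sinh k_\Hp(a,b)=\frac{|a-b|}{2\sqrt{\re a\,\re b}}.
\end{equation}

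\begin{defn}
A curve is a \emph{$\lambda$-geodesic} if the $k_\O$-length of each subarc is at most $\lambda$ times the $k_\O$-distance between its endpoints. A $1$-geodesic is called a \emph{Kobayashi geodesic}.
\end{defn}

This includes the $\lambda$-geodesics of \cite{NO}, where $\kappa_\O$-length is used. On convex domains the two notions agree. A curve $\gamma$ parametrized by $k_\O$-arclength is Lipschitz. Suppose that $E(z;v)$ is continuous, is a norm in $v$, and satisfies $E\le\kappa_\O$ near $\gamma$. Then $k_\O(z,w)\ge(1-o(1))E(z;w-z)$ as $w\to z$, and so
\begin{equation}\label{speed}
E(\gamma(t);\gamma'(t))\le1\quad\text{for a.e. }t.
\end{equation}

Let $G$ be convex. By Lempert's theory (see \cite[Chapter 11]{JP}), $\kappa_G$ is continuous and is a norm in $v$, the infimum defining it is attained, and any two points lie on a complex geodesic. Moreover (see \cite[Lemmas 2 and 3]{NO}),
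\begin{equation}\label{convex}
\frac1{2\delta_G(z;v)}\le\kappa_G(z;v)\le\frac1{\delta_G(z;v)},\qquad k_G(x,y)\ge\frac12\left|\log\frac{\delta_G(x)}{\delta_G(y)}\right|.
\end{equation}
The next criterion also goes back to Lempert. The dot denotes the bilinear product.

\begin{lemma}\label{stationary}
Let $f:\Delta\to G$ be holomorphic and continuous on $\overline\Delta$. Suppose that a polynomial map $P:\C\to\C^n$ satisfies $\re\big(\bar\zeta P(\zeta)\cdot(z-f(\zeta))\big)<0$ for $z\in G$, $|\zeta|=1$. Then $f$ is a complex geodesic.
\end{lemma}

\begin{proof}
By the argument principle, $P\cdot(z-f)$ has exactly one zero in $\Delta$. As a function of $z$, this zero is a holomorphic left inverse of $f$.
\end{proof}

\begin{lemma}\label{plane}
Let $\beta:[0,T]\to\Hp$ have hyperbolic speed at most $1$, and let $k_\Hp(\beta(0),\beta(T))\ge T-1$. Let $\re\beta$ attain its maximum $H$ at $t_*$. Then
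$$\re\beta(t)\sim He^{-2|t-t_*|},\qquad H\sim|\beta(0)-\beta(T)|+\re\beta(0)+\re\beta(T).$$
\end{lemma}

\begin{proof}
Along a unit speed geodesic, the real part is a multiple of $e^{\pm2t}$ or of $1/\cosh2(t-t_0)$, and both claims follow. In general, $\beta$ stays at bounded distance from the geodesic with the same endpoints \cite[III.H.1.7]{BH}, and the two parameters match up to a bounded error.
\end{proof}

\subsection{Goldilocks domains}
A domain $\O$ is \emph{Goldilocks} if \eqref{lb} holds with a continuous nondecreasing $\omega$ and, for some $o\in\O$ and $a,b>0$,
\begin{equation}\label{growth}
k_\O(o,z)\le a\log\big(b/\delta_\O(z)\big),\qquad z\in\O.
\end{equation}
This is equivalent to the definition in \cite{BZ}. The domain is \emph{strongly Goldilocks} (SG) if, in addition, $\partial\O$ is Dini-smooth, $\omega(r)/r$ is decreasing and at least $e$, $\omega(r)\log(\omega(r)/r)$ is increasing, and $g$ is finite. These conditions concern $r\le\max\delta_\O$, and we extend $\omega$ by a constant.

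\begin{lemma}\label{known}
Let $\O$ be a convexifiable SG domain. Then
$$\frac12\left|\log\frac{\delta_\O(x)}{\delta_\O(y)}\right|-C\le k_\O(x,y)\le\log\left(1+\frac{C\|x-y\|}{\sqrt{\delta_\O(x)\delta_\O(y)}}\right).$$
If $U$ is a neighbourhood of $p\in\partial\O$ and $\O\cap U$ is connected, then $\kappa_{\O\cap U}\le(1+C\delta_\O)\kappa_\O$ near $p$.
\end{lemma}

\begin{proof}
The two distance estimates are \cite[Theorem 20]{NO} and \cite[Corollary 8]{NA}. By \cite[Lemma 19]{NO}, $k_\O(z,\O\setminus U)\ge\frac12\log(1/\delta_\O(z))-C$ near $p$. Now apply Royden's inequality $\kappa_{\O\cap U}(z;v)\le\coth(k_\O(z,\O\setminus U))\,\kappa_\O(z;v)$ \cite[Lemma 2]{R}.
\end{proof}

Royden's inequality and \eqref{convex} also give \eqref{lb} with $\omega(r)=Cr^{1/m}$ on any $m$-convexifiable domain. If its boundary is Dini-smooth, the domain is therefore SG \cite[Proposition 8]{NO}.

\section{Quantitative visibility}

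\subsection{The estimate and its optimality}

\begin{thm}\label{vis}
Let $\O$ be a Goldilocks domain, with $\omega,a,b$ as in \eqref{lb} and \eqref{growth}. Then every $\lambda$-geodesic satisfies
$$l_e(\gamma)\le4a\lambda\left(\omega(D_\gamma)\log\frac b{D_\gamma}+\Phi(D_\gamma)\right).$$
\end{thm}

The proof is a truncation of the visibility argument of \cite{BZ}. For powers $\omega$ it appears in \cite[Section 3]{LiPW}.

\begin{proof}
Parametrize $\gamma$ by $k_\O$-arclength so that $\delta_\O(\gamma(0))=D:=D_\gamma$. By \eqref{growth},
$$|t|\le\lambda k_\O(\gamma(0),\gamma(t))\le2a\lambda\log\big(b/\delta_\O(\gamma(t))\big).$$
Hence $\delta_\O(\gamma(t))\le\min\{D,be^{-|t|/(2a\lambda)}\}$. By \eqref{lb} and \eqref{speed},
$$l_e(\gamma)\le\int\omega(\delta_\O(\gamma(t)))\,dt\le4a\lambda\int_0^b\omega(\min\{D,u\})\frac{du}u.\qedhere$$
\end{proof}

\begin{rem}
Theorem \ref{vis} implies \eqref{NO}. Indeed, on an SG domain $\omega(r)\gtrsim\sqrt r$ by \cite[Proposition 6]{NO}, and $g(r)$ dominates both $\Phi(r)$ and $\omega(r)\log(\omega(r)/r)$. If $\omega(r)=\log^{-s}(1/r)$ near $0$, the new bound is $\log^{1-s}(1/r)$ for every $s>1$, whereas $g(r)\sim\log^{2-s}(1/r)$ and $g$ is finite only for $s>2$. For powers the two bounds agree, and the next theorem explains why.
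\end{rem}

\begin{thm}\label{vissharp}
Let $0<\epsilon\le1/2$, $0<\alpha\le1$ and $\epsilon(1+\alpha)<1$. Let $\omega$ be an increasing homeomorphism of $[0,\infty)$ such that $\omega(r)/r^\epsilon$ is nonincreasing and $\Phi$ is finite. For each of the following properties there is a convex domain in $\C^2$ which has this property, has $\mathcal C^{1,\alpha}$ boundary, and satisfies \eqref{lb} with a multiple of $\omega$.

\emph{(i)} For a subsequence $(r_j)$ of a positive null sequence given in advance, there are Kobayashi geodesics $\gamma_j$, with endpoints $x_j,y_j$, such that
$$D_{\gamma_j}\le3r_j,\qquad \|x_j-y_j\|\gtrsim\omega(r_j)\log(1/r_j).$$

\emph{(ii)} For each $\lambda>1$ and all small $r$, there is a $\lambda$-geodesic $\gamma$, with endpoints $x,y$, such that $D_\gamma\le r$ and $\|x-y\|\ge c_\lambda\Phi(r)$.
\end{thm}

Thus, for such $\omega$ and any $\lambda>1$, a nondecreasing function which can replace the bound of Theorem \ref{vis} dominates a multiple of that bound near $0$. Taking $\omega(r)=r^{1/m}$, we see that the logarithm in \cite[Corollary 12]{NO} cannot be removed.

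\subsection{Examples}
Let $\omega$ be an increasing homeomorphism of $[0,\infty)$ with $\omega(r)/\sqrt r$ nonincreasing and $\Phi$ finite. Define $\phi_0$ by $\phi_0(0)=\phi_0'(0)=0$ and $\phi_0''(u)=\omega^{-1}(|u|)/u^2$. As $\phi_0''$ is nondecreasing in $|u|$, for $u>0$ we have $\phi_0'(u)\le\omega^{-1}(u)/u$ and $\phi_0(u)\le\omega^{-1}(u)/2$.

Let $\phi$ be an even $\mathcal C^1$ function with $\phi(0)=0$ and $\phi-\phi_0$ convex. Half of any interval of length $d$ lies in $\{|u|\ge d/4\}$, so
\begin{equation}\label{incr}
\phi'(u+d)-\phi'(u)\ge\omega^{-1}(d/4)/d,\qquad u\in\mathbb R,\ d>0.
\end{equation}
Put $\psi(t)=(|t|-1)_+^2$ and $\O_\phi=\{\rho<0\}\subset\C^2$, where
$$\rho(z)=\phi(\re z_2)-\re z_1+\psi(\re z_1)+\psi(\im z_1)+\psi(\im z_2).$$
This is a bounded convex domain, and its boundary is $\mathcal C^{1,\alpha}$ if $\phi$ is. It lies in the tube $\{\re z_1>\phi(\re z_2)\}$ and coincides with it near $0$. The discs in the next lemma are instances of the complex geodesics of tube domains described by Zaj\k{a}c \cite{Za}.

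\begin{lemma}\label{model}
\emph{(i)} We have $\delta_{\O_\phi}(z;v)\lesssim\omega(\delta_{\O_\phi}(z))$ for $\|v\|=1$. Hence \eqref{lb} holds with a multiple of $\omega$.

\emph{(ii)} For small $B>0$, define $u(t)$ by $\phi'(u(t))=B\cos t$. Let $f=(f_1,f_2)$ be the holomorphic map on $\Delta$ with $\im f(0)=0$ and
$$\re f_1(e^{it})=\phi(u(t)),\qquad \re f_2(e^{it})=u(t).$$
Then $f$ is continuous on $\overline\Delta$ and is a complex geodesic of $\O_\phi$. If $\omega(r)=r^{1/m}$, then $|f_2|\lesssim B^{1/(m-1)}$ and $|f_1|\lesssim B^{m/(m-1)}$.
\end{lemma}

\begin{proof}
(i) Let $z+\Delta v\subset\O_\phi$ and $d=-\rho(z)\lesssim\delta_{\O_\phi}(z)$. For every rotation of $v$, the second difference $\rho(z+v)+\rho(z-v)-2\rho(z)$ is at most $2d$. Making $v_2$ real and integrating \eqref{incr}, we get $\omega^{-1}(|v_2|/4)\le8d$, so $|v_2|\lesssim\omega(d)$.

If $\re z_1\ge1$, making $v_1$ real gives $|v_1|^2\le2d$. If $\re z_1<1$, then $|\partial\rho/\partial z_1|\ge1/2$. Convexity gives $2|\partial\rho(z)\cdot v|\le d$, so $|v_1|\lesssim d+|v_2|$. Since $\sqrt d\lesssim\omega(d)$, the claim follows.

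(ii) For small $B$ we have $|u|\le1/2$. Then \eqref{incr} gives $|u(t)-u(t')|\le4\omega(B|t-t'|)$. If $\omega(r)=r^{1/m}$, it gives $|u(t)-u(t')|\lesssim(B|t-t'|)^{1/(m-1)}$. The increments of $\phi\circ u$ are at most $B$ times those of $u$, and both functions vanish at $\pi/2$. By the conjugate function formula, $f$ is continuous on $\overline\Delta$, $|f|\lesssim\Phi(\pi B)$, and the last two estimates of the lemma hold.

Jensen's inequality gives $\re f_1>\phi(\re f_2)$ on $\Delta$, so $f(\Delta)\subset\O_\phi$ for small $B$. Take $P(\zeta)=(-\zeta,B(1+\zeta^2)/2)$. For $\zeta=e^{it}$ and $z\in\O_\phi$,
$$\re\big(\bar\zeta P(\zeta)\cdot(z-f(\zeta))\big)=\phi(u)+\phi'(u)(\re z_2-u)-\re z_1\le\phi(\re z_2)-\re z_1<0.$$
Now Lemma \ref{stationary} applies.
\end{proof}

We shall use functions of the form
\begin{equation}\label{phi}
\phi'(u)=\phi_0'(u)+\sum_jb_j^\alpha\min\{1,(u-w_j)_+/b_j\},\qquad u\ge0,
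\end{equation}
where $w_{j+1}+b_{j+1}<w_j$ and $b_{j+1}\le b_j/2$. Such a $\phi'$ is locally $\alpha$-H\"older. For $\alpha=1$ this holds because the intervals $[w_j,w_j+b_j]$ are disjoint. For $\alpha<1$ it holds because $\sum_j\min\{b_j^\alpha,b_j^{\alpha-1}d\}\lesssim d^\alpha$.

\begin{proof}[Proof of Theorem \ref{vissharp}]
(i) Put $w_j=\omega(r_j)$ and $b_j=r_j^{1/(1+\alpha)}$. Then
$$\sigma_j:=2b_j/w_j\lesssim r_j^{1/(1+\alpha)-\epsilon}\to0.$$
Pass to a subsequence for which \eqref{phi} is admissible and $\sum_{i>j}b_i^\alpha\le r_j/w_j$. Let $f$ be the complex geodesic with $B=b_j^\alpha$. We have
$$\phi'(w_j)\le2r_j/w_j=B\sigma_j,\qquad \phi'(w_j+b_j)\ge B.$$
Therefore $|u|\le w_j+b_j$ and $\phi(u)\le2r_j+Bb_j=3r_j$. It follows that $\delta_{\O_\phi}\circ f\le\re f_1\le3r_j$.

The odd function $U(s)=(\phi')^{-1}(Bs)$ satisfies $U(s)\ge w_j$ for $s\ge\sigma_j$. The conjugate function formula gives
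$$\im f_2(i)=\frac1\pi\int_0^\pi U(\sin t)\cot\frac t2\,dt\ge\frac{w_j}\pi\int_{2\sigma_j}^{\pi/2}\cot\frac t2\,dt\gtrsim w_j\log\frac1{r_j}.$$
Since $f_2(0)=0$, we may take $\gamma_j(t)=f(it)$, $0\le t\le t_j$, with $t_j$ close to $1$.

(ii) Take $\phi=\phi_0$, $\eta=(\lambda-1)/2$, $h(t)=re^{-2t}$ and
$$\gamma(t)=\Big(h(t),\,i\eta\int_0^t\omega(h(s))\,ds\Big),\qquad 0\le t\le T.$$
For small $r$, the domain contains two discs through $\gamma(t)$: the disc $|z_1-1/2|<1/2$ in the first variable, and the disc of radius $\omega(h(t))$ centred at $\gamma(t)$ in the second. Hence $\kappa_{\O_\phi}(\gamma;\gamma')\le(1-r)^{-1}+\eta\le\lambda$. Projecting to $z_1\in\Hp$ gives $k_{\O_\phi}(\gamma(s),\gamma(t))\ge|s-t|$. So $\gamma$ is a $\lambda$-geodesic with $D_\gamma\le r$. Finally, $|\gamma_2(T)|\to\eta\Phi(r)/2$ as $T\to\infty$.
\end{proof}

\section{Gehring--Hayman type theorems}

\begin{thm}\label{gh}
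Let $\O$ be an $m$-convexifiable domain with $\mathcal C^{1,\alpha}$ boundary, $0<\alpha\le1$. Then there is $C>0$ such that every Kobayashi geodesic $\gamma$ with endpoints $x,y$ satisfies
$$l_e(\gamma)\le C\|x-y\|^\theta,\qquad\theta=\max\left\{\frac1m,\frac\alpha{m-1}\right\}.$$
If $\partial\O$ is $\mathcal C^\infty$, the inequality also holds for each $\theta\in(0,2/m)$, with $C$ depending on $\theta$.
\end{thm}

\begin{cor}
If $\O$ is strongly pseudoconvex with $\mathcal C^2$ boundary, or more generally $2$-convexifiable with $\mathcal C^{1,1}$ boundary, then $l_e(\gamma)\le C\|x-y\|$ for all Kobayashi geodesics.
\end{cor}

\begin{thm}\label{ghsharp}
\emph{(i)} For all $m\ge2$ and $0<\alpha\le1$ there is an $m$-convex domain in $\C^2$ with $\mathcal C^{1,\alpha}$ boundary on which no exponent larger than $\max\{1/m,\alpha/(m-1)\}$ is admissible.

\emph{(ii)} For even $m\ge4$, the domain
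$$\{z\in\C^3:|z_1|^2+|z_2|^m+13|z_3|^2+|z_3-z_2\bar z_3|^2<1\}$$
is $m$-convex and has real analytic boundary. No exponent larger than $2/(m-1)$ is admissible on it.
\end{thm}

We start by replacing $g$ with $\Phi$ in the estimate of \cite[Theorem 14]{NO} for Kobayashi geodesics. For $m$-convex domains this is the result of \cite{LiuPW} quoted in the introduction.

\begin{prop}\label{rough}
On a convexifiable SG domain, a Kobayashi geodesic $\gamma:[0,T]\to\O$ from $x$ to $y$, parametrized by arclength, satisfies
$$l_e(\gamma)\lesssim\Phi(\|x-y\|),\qquad\int_0^T\delta_\O(\gamma(t))\,dt\lesssim\|x-y\|.$$
\end{prop}

\begin{proof}
Put $A=e^T\sqrt{\delta_\O(x)\delta_\O(y)}$. By Lemma \ref{known}, $\min\{T,1\}A\lesssim\|x-y\|$ and
$$\delta_\O(\gamma(t))\lesssim\min\{\delta_\O(x)e^{2t},\delta_\O(y)e^{2(T-t)}\}=Ae^{-2|t-t_0|}$$
for some $t_0$. This gives the second estimate. It also gives $l_e(\gamma)\lesssim\Phi(A)$, which suffices if $T\ge1$. If $T\le1$, then $l_e(\gamma)\lesssim T\omega(A)\le\omega(TA)\le\Phi(TA)$, because $\omega(r)/r$ decreases.
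\end{proof}

To go further, we show that a curve is almost contained in a complex line if its projection to a supporting half-plane is almost a geodesic. This step needs no boundary regularity.

\subsection{Almost extremal curves}
In this subsection $G$ is convex, $0\in\partial G$, and $h(z):=\re z_1>0$ on $G$. Constants depend only on $n$ and $m$.

\begin{defn}
A \emph{gauge} at $0$ is a pair $(N,\Theta)$ with the following properties. First, $N$ is a complex seminorm on $\C^n$. Second, $\Theta$ is a positive function on $(0,\infty)$, with $\Theta(s)/s^{1/m}$ nondecreasing and $\Theta(s)/\sqrt s$ nonincreasing. Third, $N(v)\le\Theta(s)$ whenever $G\cap\{h<s\}$ contains a disc $z+\Delta v$.
\end{defn}

If $G$ is $m$-convex, then $(\|\cdot\|,Cs^{1/m})$ is a gauge, since $\delta_G\le h$. Other gauges are needed only for the last assertion of Theorem \ref{gh}.

Fix a gauge. If $\kappa_G(z;v)\le1$, then $z+\Delta v/2\subset G\cap\{h<2h(z)\}$ by \eqref{convex}. Thus
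\begin{equation}\label{N}
N(v)\lesssim\Theta(h(z))\,\kappa_G(z;v).
\end{equation}

\begin{lemma}\label{caps}
Let $\mathcal L_s$ be the set of complex linear forms $\ell$ with $|\re\ell|\le1+h/s$ on $G$. Then $N(v)\le4n\,\Theta(s)\sup_{\ell\in\mathcal L_s}|\ell(v)|$.
\end{lemma}

\begin{proof}
Let $K=\overline G\cap\{h\le s\}$. For $z\in G$ we have $z/(1+h(z)/s)\in K$, so $\mathcal L_s$ contains every $\ell$ with $|\re\ell|\le1$ on $K$. Suppose that the supremum is at most $1$. By the bipolar theorem, $\Delta v\subset\operatorname{conv}(K\cup-K)\subset K-K$.

John's theorem gives a point $z$ and a centred ellipsoid $E$ with $z+E\subset K\subset z+2nE$. Hence $\Delta v\subset4nE$, and the disc $z+\Delta v/(4n)$ lies in the interior of $K$.
\end{proof}

We call $c\in\C^n$ an \emph{$\e$-slope} at $z\in G$ if $c_1=1$ and $2h(z)\kappa_G(z;c)\le1+\e$.

\begin{lemma}\label{slopes}
\emph{(i)} If $0<\e\le1$ and $c,\tilde c$ are $\e$-slopes at $z$, then
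\begin{equation}\label{slope}
h(z)N(c-\tilde c)\lesssim\Theta(\e h(z)).
\end{equation}

\emph{(ii)} Let $\e>0$ be small and $0<d\le1$. Suppose that $k_G(z,w)\le d$ and $k_\Hp(z_1,w_1)\ge(1-\e)d$. Then there are $C\e$-slopes $c$ at $z$ and $\tilde c$ at $w$ for which \eqref{slope} holds.
\end{lemma}

\begin{proof}
Let $\varphi$ be bounded and holomorphic on $\Hp$. With $Z=\zeta-it$, we have
\begin{equation}\label{schwarz}
\re\varphi(\zeta)=\frac1\pi\int\frac{\re Z}{|Z|^2}\re\varphi(it)\,dt,\qquad
\varphi^{(k)}(\zeta)=\frac{(-1)^kk!}\pi\int\frac{\re\varphi(it)}{Z^{k+1}}\,dt\quad(k\ge1).
\end{equation}
Let $f:\Hp\to G$ be holomorphic with $f_1'(1)>0$. Put $u(t)=\re f_1(it)\ge0$, $h_0=\re f_1(1)$ and $e_f=h_0-f_1'(1)$. By \eqref{schwarz},
\begin{equation}\label{defect}
\frac{\re f_1(\zeta)}{\re\zeta}-\re f_1'(\zeta)=\frac2\pi\int\frac{(\re\zeta)^2u(t)}{|Z|^4}\,dt,\qquad\text{so}\quad e_f=\frac2\pi\int\frac{u(t)\,dt}{(1+t^2)^2}>0.
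\end{equation}
Let $Q=\{\zeta:k_\Hp(1,\zeta)\le1\}$. We claim that
\begin{equation}\label{second}
N(f''(\zeta))\lesssim\Theta(e_f),\qquad|f_1''(\zeta)|\lesssim\sqrt{h_0e_f},\qquad\zeta\in Q.
\end{equation}
The second estimate follows from \eqref{schwarz} and the Cauchy--Schwarz inequality. For the first, let $R\ge1$, $s=e_fR^3$ and $\ell\in\mathcal L_s$. Then
$$|\ell(f'''(\zeta+R-1))|\lesssim\int\frac{1+u(t)/s}{(R^2+t^2)^2}\,dt\lesssim R^{-3}+\frac{e_f}s=2R^{-3}.$$
Lemma \ref{caps} gives $N(f'''(\zeta+R-1))\lesssim R^{-3}\Theta(e_fR^3)\le R^{-3/2}\Theta(e_f)$. Since $f''(\zeta+R-1)\to0$ as $R\to\infty$, integration in $R$ proves the claim.

(i) Choose $f,\tilde f:\Hp\to G$ with value $z$ at $1$, and with derivatives $h(z)c/(1+\e)$ and $h(z)\tilde c/(1+\e)$ there. Then $s:=e_f=e_{\tilde f}\le\e h(z)$. Let $\ell\in\mathcal L_s$ and $\varphi=\ell(f-\tilde f)$, so that $\varphi(1)=0$. With $Z=1-it$, \eqref{schwarz} yields
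$$\varphi'(1)-\varphi''(1)=\varphi'(1)-\varphi''(1)-\re\varphi(1)=-\frac4\pi\int\frac{\re\varphi(it)}{Z^3\bar Z}\,dt.$$
As $|\re\varphi(it)|\le2+(u(t)+\tilde u(t))/s$, the right side is bounded by \eqref{defect}. By Lemma \ref{caps} and \eqref{second}, $N(f'(1)-\tilde f'(1))\lesssim\Theta(s)$, which is \eqref{slope}.

(ii) Take a complex geodesic $f:\Hp\to G$ through $z$ and $w$. At some point of the hyperbolic segment joining their preimages, the hyperbolic derivative of $f_1$ has modulus at least $1-\e$. Compose $f$ with an automorphism of $\Hp$ so that this point is $1$ and $f_1'(1)>0$. Then $e_f\le\e h_0$, both preimages lie in $Q$, and $\re f_1\sim h_0$ on $Q$.

By \eqref{defect}, for $\zeta\in Q$ we have $|f_1'(\zeta)|\sim h_0$, and $c(\zeta)=f'(\zeta)/f_1'(\zeta)$ is a $C\e$-slope at $f(\zeta)$. Finally, \eqref{N} and \eqref{second} give
$$h_0N(c'(\zeta))\lesssim N(f''(\zeta))+N(f'(\zeta))\frac{|f_1''(\zeta)|}{h_0}\lesssim\Theta(\e h_0)+\sqrt\e\,\Theta(h_0)\lesssim\Theta(\e h_0).$$
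Integrate this between the two preimages.
\end{proof}

\begin{prop}\label{affine}
Let $\gamma:[0,T]\to G$ be a Lipschitz curve with $\kappa_G(\gamma;\gamma')\le1$ a.e. Put $\tau=\min\{T,1\}$ and $H=\max h\circ\gamma$. Suppose that $k_\Hp(\gamma_1(0),\gamma_1(T))\ge T-\e\tau$, where $\e>0$ is small. Then there is $c\in\C^n$ such that
$$\int_0^TN(\gamma'-\gamma_1'c)\,dt\lesssim\tau\,\Theta(\e H).$$
\end{prop}

\begin{proof}
Write $h(t)=h(\gamma(t))$. By Lemma \ref{plane}, $h(t)\sim He^{-2|t-t_*|}$. The triangle inequality gives $k_\Hp(\gamma_1(t),\gamma_1(t'))\ge|t-t'|-\e\tau$. Hence Lemma \ref{slopes}(ii) applies, with $4\e$, whenever $\tau/4\le|t-t'|\le\tau$. In particular, we can choose a $C\e$-slope $c(t)$ at each point $\gamma(t)$. Combining both parts of that lemma, we get
$$N(c(t)-c(t'))\lesssim\Theta(\e h(t))/h(t),\qquad|t-t'|\le\tau.$$
(If $|t-t'|<\tau/4$, pass through a third parameter whose distance to both lies in $[\tau/4,\tau]$.) Move from $t$ to $t_*$ in steps of length at most $\tau$. The errors decrease geometrically, so $c:=c(t_*)$ satisfies
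\begin{equation}\label{chain}
h(t)N(c(t)-c)\lesssim\Theta(\e h(t)).
\end{equation}

Let $\e(t)=1-|\gamma_1'(t)|/(2h(t))\in[0,1]$. Then $\int_0^T\e(t)\,dt\le\e\tau$. We claim that
$$N(\gamma'(t)-\gamma_1'(t)c(t))\lesssim\Theta\big((\e+\e(t))h(t)\big)\le\Big(1+\frac{\e(t)}\e\Big)\Theta(\e h(t)).$$
If $\e(t)\le1/2$, then $\gamma'(t)/\gamma_1'(t)$ is a $2\e(t)$-slope and Lemma \ref{slopes}(i) applies. Otherwise the claim follows from \eqref{N}. Add \eqref{chain} and integrate, using $\Theta(\e h(t))\le(h(t)/H)^{1/m}\Theta(\e H)$.
\end{proof}

\subsection{Proof of Theorem \ref{gh}}
We also need an upper bound for the metric. Let $G$ be convex, with $\mathcal C^{1,\alpha}$ boundary near a point $p_0$. For $p\in\partial G$ near $p_0$, let $\nu_p$ be the inner unit normal and $\Lambda_p(z)=\langle z-p,\nu_p\rangle$. For some $M$ independent of $p$,
\begin{equation}\label{inner}
\{z:\re\Lambda_p(z)>M\|z-p\|^{1+\alpha}\}\subset G\subset\{z:\re\Lambda_p(z)>0\}.
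\end{equation}

\begin{lemma}\label{upper}
Let $h=\re\Lambda_p(z)>0$, $|\langle v,\nu_p\rangle|=2h$ and $R=\|z-p\|+\|v\|$. If $8MR^{1+\alpha}\le h$, then $z\in G$ and $\kappa_G(z;v)\le1+8MR^{1+\alpha}/h$.
\end{lemma}

\begin{proof}
We may assume $\langle v,\nu_p\rangle=2h$. Put $\e=4MR^{1+\alpha}/h$ and $f(\zeta)=z+\zeta v/(1-\zeta)$. For $|\zeta|<1-\e$ we have $\|f(\zeta)-p\|\le2R/|1-\zeta|$, and so
$$\re\Lambda_p(f(\zeta))=h\frac{1-|\zeta|^2}{|1-\zeta|^2}>\frac{4MR^{1+\alpha}}{|1-\zeta|^2}\ge M\|f(\zeta)-p\|^{1+\alpha}.$$
By \eqref{inner}, $\kappa_G(z;v)\le1/(1-\e)\le1+2\e$.
\end{proof}

\emph{Reduction to a convex domain.} Put $r=\|x-y\|$ and $L=l_e(\gamma)$. Proposition \ref{rough} gives $L\lesssim r^{1/m}$, so we may assume that $r$ is small. If $x$ stays in a compact subset of $\O$, then $L\lesssim k_\O(x,y)\lesssim r$. By compactness of $\partial\O$, we may thus assume that $\gamma$ lies in a fixed small neighbourhood of a boundary point.

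Let $G=F(\O\cap U)$ be an $m$-convex model at that point. The map $F$ changes $r$, $L$ and boundary distances by bounded factors. We therefore replace $\gamma,x,y$ by their images and write $\delta=\delta_G$. By Lemma \ref{known} and \eqref{speed}, the $\kappa_G$-speed of $\gamma$ with respect to its original arclength lies between $1$ and $1+C\delta(\gamma)$. Reparametrize $\gamma$ on $[0,T]$ by $\kappa_G$-arclength. Since $k_\O\le k_{\O\cap U}$,
\begin{equation}\label{loc}
k_G(x,y)\le T\le k_G(x,y)+C\int_0^T\delta(\gamma(t))\,dt.
\end{equation}

Let $p,q\in\partial G$ be nearest points to $x,y$. Put $\tau=\min\{T,1\}$ and $A=e^T\sqrt{\delta(x)\delta(y)}$. By \eqref{convex} there is $t_0\in[0,T]$ with $\delta(x)e^{2t_0}=\delta(y)e^{2(T-t_0)}=A$. The Schwarz lemma gives
\begin{equation}\label{heights}
\re\Lambda_p(\gamma(t))\le Ae^{2(t-t_0)},\qquad\re\Lambda_q(\gamma(t))\le Ae^{2(t_0-t)}.
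\end{equation}
So the integral in \eqref{loc} is $O(\tau A)$. It is also $O(1)$ by Proposition \ref{rough}, and it is at most a small multiple of $T$. Hence
\begin{equation}\label{T}
T\le2k_G(x,y),\qquad T\le k_G(x,y)+C\min\{1,\tau A\}.
\end{equation}
By \eqref{N} and \eqref{heights}, if $(N,\Theta)$ is a gauge at both $p$ and $q$, then
\begin{equation}\label{crude}
\int_0^TN(\gamma')\,dt\lesssim\tau\,\Theta(A).
\end{equation}
We distinguish two cases, according to a constant $T_*\ge3$ which is fixed in Case II.

\smallskip
\emph{Case I: $T\le T_*$.} We show that $L\lesssim r^\mu$, where $\mu=(1+\alpha)/m$. This suffices, since $\alpha/(m-1)\le\mu\le1$ and $\mu=2/m$ for $\alpha=1$.

Put $h=\delta(x)\sim A$, $\sigma=|\Lambda_p(y)-\Lambda_p(x)|$ and $R=hr/\sigma\in[h,\infty]$. Note that $\sigma\lesssim hT$. Put $\e=R^{1+\alpha}/h$, and let $\e_1>0$ be a small constant.

Suppose first that $\e\ge\e_1$. With $\varrho=h^{1/(1+\alpha)}$ we have $\sigma/r\lesssim h/\varrho$. By \eqref{inner}, $G$ contains a disc centred at $x$, in the direction of $y-x$, of radius comparable to $\varrho$. Together with \eqref{T} and $T\le T_*$, this gives $T\lesssim r/\varrho$. By \eqref{crude}, $L\lesssim T\varrho^\mu\lesssim(T\varrho)^\mu\lesssim r^\mu$.

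Suppose now that $\e<\e_1$. Lift the unit speed hyperbolic segment from $\Lambda_p(x)$ to $\Lambda_p(y)$ to the complex line through $x$ and $y$. Along the lift, $\re\Lambda_p\sim h$, while the distance to $p$ and the velocity are $O(R)$. Lemma \ref{upper} gives
$$k_G(x,y)\le(1+C\e)\,k_\Hp(\Lambda_p(x),\Lambda_p(y)).$$
As $h\le\e$, it follows from \eqref{T} that $k_\Hp(\Lambda_p(x),\Lambda_p(y))\ge T-C\e\tau$. In particular, $\sigma\sim hT$ and $RT\sim r$. Proposition \ref{affine} provides $c$ with
$$\int_0^T\|\gamma'-(\Lambda_p\circ\gamma)'c\|\,dt\lesssim T(\e h)^{1/m}=TR^\mu\lesssim r^\mu.$$
Therefore $\sigma\|c\|\lesssim r+r^\mu$. Since $l_e(\Lambda_p\circ\gamma)\lesssim hT\sim\sigma$, we obtain $L\lesssim r^\mu$.

\smallskip
\emph{Case II: $T>T_*$.} Now $k_G(x,y)>1$. Hence $\delta(x),\delta(y)\le2r$ and $\|p-q\|\le5r$. Put
$$\Lambda=\Lambda_p,\qquad\tilde\Lambda=\Lambda_q-i\im\Lambda_q(p),\qquad\xi(v)=\langle v,\nu_p-\nu_q\rangle.$$
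Then $\|\xi\|\lesssim r^\alpha$, and $0\le\tilde\Lambda(p)\lesssim r^{1+\alpha}$ by \eqref{inner}. Thus
\begin{equation}\label{two}
\Lambda(z)-\tilde\Lambda(z)=\xi(z-x)+O(r^{1+\alpha}).
\end{equation}
Define $s=r^{1+\alpha}+\max_t|\xi(\gamma(t)-x)|$, so that $|\Lambda-\tilde\Lambda|\lesssim s$ along $\gamma$.

\smallskip
\emph{Claim.} If $(N,\Theta)$ is a gauge at both $p$ and $q$, then $\int_0^TN(\gamma')\,dt\lesssim N(y-x)+\Theta(s)$.
\smallskip

Let $a=\Lambda(x)=\delta(x)$ and $b=\tilde\Lambda(y)$, so that $\re b=\delta(y)$. Put $H=|a-b|+\delta(x)+\delta(y)\lesssim r$. We prove the Claim in four steps.

\emph{Step 1: a rough bound.} Let $H'=K(H+r^{1+\alpha})$, $x'=x+H'\nu_p$ and $y'=y+H'\nu_q$. If $K$ is large and then $r$ is small, \eqref{two} gives $|\Lambda(y')-\Lambda(x')|\le H'/4$. By \eqref{inner}, the disc $x'+2\Delta(y'-x')$ lies in $G$, so $k_G(x',y')\le1$. Lemma \ref{upper}, applied along the normal, gives $k_G(x,x')\le\frac12\log(H'/\delta(x))+C$, and similarly for $y$. By \eqref{T},
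$$A\lesssim H+r^{1+\alpha}.$$
If $\e:=s/H$ is at least a small constant $\e_2$, the Claim now follows from \eqref{crude}. So assume that $\e<\e_2\le1$. Then $A\lesssim H$.

Put $T_0=k_\Hp(a,b)$. By \eqref{sinh}, $e^{T_0}\sim H/\sqrt{\delta(x)\delta(y)}$. Hence $T\le T_0+C_1$, where $C_1>0$ does not depend on $T_*$ or $\e_2$. We fix $T_*=C_1+3$. Then $T_0\ge1$, and therefore $|a-b|\sim H$.

\emph{Step 2: $T\le T_0+C\e$.} Let $\beta:[0,T_0]\to\Hp$ be the unit speed geodesic from $a$ to $b$. Let $I\subset[0,T_0]$ be an interval of length $1$ containing the point where $\re\beta$ is largest. Let $\chi$ be $0$ before $I$, affine on $I$, and $1$ after $I$. The curve
$$\Gamma=(1-\chi)\big(x+(\beta-a)\nu_p\big)+\chi\big(y+(\beta-b)\nu_q\big)$$
joins $x$ to $y$.

Before $I$, Lemma \ref{plane} gives $\|\Gamma-p\|+\|\Gamma'\|\lesssim\re\beta$. By Lemma \ref{upper}, $\kappa_G(\Gamma;\Gamma')\le1+C(\re\beta)^\alpha$ there. The same bound holds after $I$, using $q$ in place of $p$. These errors integrate to $O(H^\alpha)$, and $H^\alpha\lesssim r^{1+\alpha}/H\le\e$.

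On $I$ we have $\re\beta\sim H$ and $\|\Gamma-p\|+\|\Gamma'\|\lesssim r$. By \eqref{two}, $\Lambda\circ\Gamma-\beta$ and its derivative are $O(r^{1+\alpha})$ on $I$. So Lemma \ref{upper} gives $\kappa_G(\Gamma;\Gamma')\le1+C\e$ there.

Thus $k_G(x,y)\le T_0+C\e$. Since $A\lesssim H\lesssim\e$, \eqref{T} completes this step.

\emph{Step 3: both halves of $\gamma$ are almost extremal.} Put $\zeta(t)=\Lambda(\gamma(t))$ and $\tilde\zeta(t)=\tilde\Lambda(\gamma(t))$. We have $k_\Hp(a,\zeta(t_0))\le t_0$ and $k_\Hp(b,\tilde\zeta(t_0))\le T-t_0$. By \eqref{sinh},
$$|\zeta(t_0)-a|^2\le A\re\zeta(t_0),\qquad|\tilde\zeta(t_0)-b|^2\le A\re\tilde\zeta(t_0).$$
Recall that $|a-b|\sim H$, $A\lesssim H$ and $|\zeta-\tilde\zeta|\lesssim\e H$. For small $\e_2$ it follows that $\re\zeta(t_0)\sim\re\tilde\zeta(t_0)\sim H$.

Choose an interval $[t_1,t_2]\subset[0,T]$ of length $1$ containing $t_0$. On it both real parts are comparable to $H$, so $k_\Hp(\zeta,\tilde\zeta)\lesssim\e$. By Step 2,
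$$T-C\e\le k_\Hp(a,b)\le k_\Hp(a,\zeta(t_2))+C\e+T-t_2.$$
Thus $k_\Hp(a,\zeta(t_2))\ge t_2-C\e$. In the same way, $k_\Hp(\tilde\zeta(t_1),b)\ge T-t_1-C\e$. Proposition \ref{affine} and \eqref{heights} give $c,\tilde c\in\C^n$ with
\begin{equation}\label{halves}
\int_0^{t_2}N(\gamma'-\zeta'c)\,dt+\int_{t_1}^TN(\gamma'-\tilde\zeta'\tilde c)\,dt\lesssim\Theta(\e H)=\Theta(s).
\end{equation}

\emph{Step 4: comparison of the slopes.} Put $S=N(c)+N(\tilde c)$. The increment of $\zeta$ over $[t_1,t_2]$ has modulus comparable to $H$, and it differs from that of $\tilde\zeta$ by $O(s)$. So \eqref{halves} gives
$$HN(c-\tilde c)\lesssim\Theta(s)+Ss.$$
Also by \eqref{halves}, the vector $y-x-(\zeta(t_0)-a)c-(b-\tilde\zeta(t_0))\tilde c$ has seminorm $O(\Theta(s))$. As $|b-\tilde\zeta(t_0)|\lesssim H$, we deduce
$$N\big(y-x-(b-a)c\big)\lesssim\Theta(s)+Ss.$$
Hence $SH\lesssim N(y-x)+\Theta(s)+Ss$. For small $\e_2$ the last term is absorbed on the left. By \eqref{heights}, the curves $\zeta|_{[0,t_2]}$ and $\tilde\zeta|_{[t_1,T]}$ have Euclidean length $O(H)$. The Claim now follows from \eqref{halves}.

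\smallskip
Apply the Claim to the gauge $(\|\cdot\|,Cs^{1/m})$. Since $r^m\le r^{1+\alpha}\le s\lesssim r^\alpha L$, we get
\begin{equation}\label{final}
L^m\lesssim s\lesssim r^\alpha L.
\end{equation}
Thus $L\lesssim r^{\alpha/(m-1)}$. Together with $L\lesssim r^{1/m}$, this proves the first assertion.

\smallskip
\emph{Smooth boundaries.} Take $\alpha=1$. We may assume that $m>2$, and only Case II remains. Fix $0<\eta<1/2-1/m$.

The signed distance $\rho$ to $\partial G$, negative in $G$, is convex, and it is smooth in a fixed ball containing $p$ and $q$. Let $\mathcal Q\ge0$ be its real Hessian at $p$. If $z\in G$ and $\re\Lambda_p(z)<\sigma$, then $|\rho|\le\sigma$ on the segment $[p,z]$. Apply the Landau--Kolmogorov interpolation inequality to $t\mapsto\rho(p+t(z-p))$ on a fixed interval $[0,t']$. It gives $\mathcal Q(z-p)\lesssim\sigma^{1-2\eta}$.

Now let $z+\Delta v\subset G\cap\{\re\Lambda_p<\sigma\}$. Then $\mathcal Q(v)\lesssim\sigma^{1-2\eta}$ and $\|v\|\lesssim\sigma^{1/m}$. Moreover,
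$$\re\xi(v)=d\rho_q(v)-d\rho_p(v)=\mathcal Q(q-p,v)+O(r^2\|v\|).$$
Rotating $v$ and using the Cauchy--Schwarz inequality, we obtain
$$|\xi(v)|\le\Theta(\sigma):=C\big(r\sigma^{1/2-\eta}+r^2\sigma^{1/m}\big).$$
The same argument works at $q$, so $(|\xi|,\Theta)$ is a gauge at both points. The Claim gives $s\lesssim r^2+rs^{1/2-\eta}$, whence $s\lesssim r^{2/(1+2\eta)}$. By \eqref{final}, $L\lesssim r^{2/(m(1+2\eta))}$. Since $\eta$ can be taken arbitrarily small, the proof is complete. \qed

\subsection{Proof of Theorem \ref{ghsharp}}
(i) Let $\theta=\max\{1/m,\alpha/(m-1)\}$. There is nothing to prove if $\theta=1$, so assume $\theta<1$. Take $\omega(r)=r^{1/m}$ and define $\phi$ by \eqref{phi} with $w_j=b_j$. Put $L_j=b_j^{\alpha/(m-1)}$. Let $b_j$ decrease so fast that
$$2b_{j+1}<b_j,\qquad L_{j+1}\le b_j,\qquad\sum_{i>j}b_i^\alpha\le b_j^\alpha/4.$$
The domain $\O_\phi$ is $m$-convex, with $\mathcal C^{1,\alpha}$ boundary. Let $f$ be the complex geodesic of Lemma \ref{model} with $B=2b_j^\alpha$. Then $|f_1|\lesssim L_j^m$ and $|f_2|\lesssim L_j$.

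Since $\phi'(2b_j)\ge B/2$, we have $0\le u(\pi/3)\le2b_j$. By symmetry, $f_2(-\bar\zeta)=-\overline{f_2(\zeta)}$. Hence
$$\|f(e^{\pi i/3})-f(e^{2\pi i/3})\|\lesssim L_j^m+b_j\lesssim L_j^{1/\theta}.$$

If $\cos t\ge3/4$, then either $u(t)\ge b_{j-1}\ge L_j$, or
$$\tfrac32b_j^\alpha\le\phi'(u(t))\le\frac{u(t)^{m-1}}{m-1}+\tfrac54b_j^\alpha.$$
In both cases $u(t)\gtrsim L_j$. As $u(t)\cos t\ge0$ for all $t$, we get $f_2'(0)=\frac1\pi\int_0^{2\pi}u(t)\cos t\,dt\gtrsim L_j$. So the functions $f_2/L_j$ form a normal family with no constant limit.

Let $J$ be the hyperbolic line in $\Delta$ with ends $e^{\pi i/3}$ and $e^{2\pi i/3}$. By the above, $f$ maps a fixed compact arc of $J$ to a curve of length $\gtrsim L_j$. A long enough arc of $J$ is therefore mapped to a Kobayashi geodesic whose endpoints satisfy $\|x_j-y_j\|\lesssim L_j^{1/\theta}$ and whose length is $\gtrsim L_j$. Since $L_j\to0$, (i) follows.

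(ii) Write the domain as $\O=\{\rho<1\}$, and put $w=z_3-z_2\bar z_3$. Differentiate along a real line with direction $v$, at a point with $|z_2|\le1$. With $X=|v_2z_3|$ and $Y=|v_3|$, we have $X\le|w'|+2Y$ and $|ww''|\le4XY$. Hence
$$(|w|^2)''\ge X^2-8XY-8Y^2\ge-24Y^2.$$
So $\rho-|z_1|^2-|z_2|^m-|z_3|^2$ is convex on $\{|z_2|\le1\}$, a convex set which contains $\overline\O$. It follows that $\O$ is convex and that $d\rho\ne0$ on $\partial\O$. The second differences of $\rho$ with step $v$ are $\gtrsim\|v\|^m$, so $\O$ is $m$-convex.

For small $a>0$, define $r>0$ by $ma^{m-1}=2r^2(1-a)$, and $t>0$ by $\rho(t,a,r)=1$. The disc $f(\zeta)=(t,a\zeta^2,r\zeta)$ maps $\Delta$ into $\O$ and $\partial\Delta$ into $\partial\O$. For $|\zeta|=1$,
$$\frac{\partial\rho}{\partial z_2}(f(\zeta))=\Big(\frac m2a^{m-1}-r^2(1-a)\Big)\bar\zeta^2=0,\qquad\frac{\partial\rho}{\partial z_3}(f(\zeta))=r\big(13+(1-a)^2\big)\bar\zeta.$$
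Thus Lemma \ref{stationary} applies with $P(\zeta)=\big(t\zeta,0,r(13+(1-a)^2)\big)$. The endpoints of the Kobayashi geodesic $f([-1/2,1/2])$ are at distance $r$ from each other, while its length is at least $a/2\sim r^{2/(m-1)}$. \qed

\begin{rem}
Three questions are left open. The first is the exact exponent for smooth convex domains of type $m\ge4$, which lies in $[2/m,2/(m-1)]$. The second is whether the linear inequality holds on smooth domains of finite type in $\C^2$. The third is whether the logarithm in Theorem \ref{vis} can be needed on a smooth pseudoconvex domain of finite type, since the domains of Theorem \ref{vissharp} have limited regularity.
\end{rem}

\end{document}
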